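\documentclass[a4paper,12pt]{article}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\BGL}{\mathrm{BGL}}
\newcommand{\Pro}{\mathbf{P}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbb{I}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Hp}{\mathrm{H}_\bullet}
\newcommand{\limone}{{\varprojlim}^{1}}

\begin{document}

\title{On the uniqueness of the ring spectrum $\BGL$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
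Panin, Pimenov and R\"ondigs showed that over $\Spec(\ZZ)$ Voevodsky's
$K$-theory spectrum $\BGL$ has exactly one product extending the tensor
product, that this product makes it a commutative monoid, and that $\BGL$
itself is unique. We give a short proof. The obstructions lie in the
$\limone$ of a tower obtained by iterating one operator on a group killed
by $2$. Pulling back along the double cover $\Pro^1\times\Pro^1\to\Pro^2$
shows that the cube of this operator equals its square, so the tower is
Mittag-Leffler. Neither topological realization nor a finite model of
$\BGL$ is needed.
\end{abstract}

\section{Acknowledgements}

The theorems proved here are due to Panin, Pimenov and R\"ondigs \cite{PPR},
who attribute the idea of the product to Voevodsky. The uniqueness of the
spectrum was also obtained by Riou \cite{R}. The reduction to a
$\limone$-group and the use of $K_1(\ZZ)=\ZZ/2$ are taken from \cite{PPR}.
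The contribution of this note is the proof that the $\limone$-group
vanishes. The antecedents of its key identity are recorded in
Remark~\ref{Origin}.

\section{Preliminaries}
\label{Prelim}

We work in the motivic homotopy theory of \cite{MV} and \cite{V} over
$S=\Spec(\ZZ)$. Morphisms in the pointed homotopy category $\Hp(S)$ and in
the stable homotopy category $\SH(S)$ are both denoted $[-,-]$. All smash
products are derived, $S^p$ is the simplicial sphere, and $\Pro^1$ is pointed
by $\infty$. On any projective bundle $\ell$ stands for the class
$[\mathcal O(-1)]$, and on $\Pro^1$ we put $t=\ell-1$.

Let $\Gr=\bigcup_n\Gr(n,2n)$. By \cite[Thm.~4.3.13]{MV} the space
$\ZZ\times\Gr$ is isomorphic in $\Hp(S)$ to the $K$-theory space, and
$[S^p\wedge X_+,\ZZ\times\Gr]=K_p(X)$ for every smooth $S$-scheme $X$. Thus
$\ZZ\times\Gr$ is an abelian group object. Waldhausen's product makes it a
commutative monoid in $(\Hp(S),\wedge)$, with a biadditive multiplication
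$\bar\mu$ and a unit $\bar e$ (\cite[p.~342]{W}; see also
\cite[\S\S2.4, 3.2]{R}).

\begin{definition}
\label{DefBGL}
Let $i\colon\ZZ\times\Gr\to\K$ be a weak equivalence of pointed motivic
spaces, and use it to identify the two spaces in $\Hp(S)$. Let
$\epsilon\colon\K\wedge\Pro^1\to\K$ be a map representing
$\bar\mu\circ(\id\wedge t)$. Then $\BGL$ is the $\Pro^1$-spectrum
$(\K,\K,\dotsc)$ all of whose structure maps are $\epsilon$. The spectrum
given by a second choice $(\K',i',\epsilon')$ is denoted $\BGL'$.
\end{definition}

Our aim is to prove that {\em exactly one morphism
$\BGL\wedge\BGL\to\BGL$ restricts to $\bar\mu$ on the terms of the spectrum,
and that it makes $\BGL$ a commutative monoid}. We also prove that
{\em $\BGL$ and $\BGL'$ are canonically isomorphic}. The precise statements
are Theorems~\ref{Monoid} and~\ref{Unique}, which are Theorem~3.6 and
Propositions~2.15 and~2.16 of \cite{PPR}.

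The difficulty is to show that certain groups $\limone K_1(\K^{\wedge r})$
vanish. In \cite{PPR} the tower is compared with topological $K$-theory by
means of complex realization, and the topological spectrum is then replaced
by a subspectrum of finite Grassmannians. Panin and Walter avoid realization.
They construct a spectrum $\BGL^{\mathrm{fin}}$ from affine Grassmannians,
with a new suspension coordinate and geometric bonding maps, and prove it
isomorphic to $\BGL$ \cite[Thm.~14.2]{PW}. As they note in their
introduction, this yields the theorems whenever $K_1(S)$ is finite. Riou
\cite[\S5]{R} treats the tower for $r=1$ by classifying additive operations
in terms of power series. Naumann, Spitzweck and {\O}stv{\ae}r
\cite[\S9]{NSO} exclude phantom maps over general bases, using motivic
Landweber exactness, a universal coefficient spectral sequence and the
freeness theorem of Adams and Clarke \cite{AC}.

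We neither replace the tower nor compute it. One application of the
projective bundle theorem to $\Pro^2$ shows that its images stabilize after
two steps. The whole vanishing argument consists of Lemmas~\ref{Torsion}
and~\ref{Key} and Proposition~\ref{Vanishing}. The rest of the text is the
formal reduction, written out for completeness.

\subsection{Recollections on $K$-theory}

Besides the representability theorem we use three classical results.
\begin{itemize}
\item[(A)] If $V$ is a vector bundle of rank $n+1$ on a smooth $S$-scheme
$X$, then $(a_k)\mapsto\sum_{k=0}^n a_k(\ell-1)^k$ is an isomorphism
$K_p(X)^{n+1}\to K_p(\Pro(V))$ \cite[\S8, Thm.~2.1]{Q}.
\item[(B)] The groups $K_1(\ZZ)$ and $K_2(\ZZ)$ have order $2$
\cite[\S\S3, 10]{Mi}.
\item[(C)] Let $E$ be the homotopy colimit of a sequence of pointed motivic
spaces or spectra $E_n$, and let $F$ be an abelian group object of the
homotopy category. There is an exact sequence \cite[Prop.~7.3.2]{Ho}
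\[
0\to\limone[S^1\wedge E_n,F]\to[E,F]\to\varprojlim\,[E_n,F]\to0 .
\]
The $\limone$ of a tower vanishes if the tower is Mittag-Leffler, that is, if
the images in each term of the later terms stabilize
\cite[Prop.~3.5.7]{We}. Towers of finite groups have this property.
\end{itemize}

For a pointed motivic space $A$ put $K_p(A)=[S^p\wedge A,\K]$. For
$x\in K_0(A)$ and $y\in K_0(B)$ put
$x\times y=\bar\mu\circ(x\wedge y)\in K_0(A\wedge B)$. Let $\xi\in K_0(\K)$
be the identity morphism, so that $\epsilon^*\xi=\xi\times t$. Since
$\Pro^1\simeq S^1\wedge\mathbf G_m$, the addition in $K_0(A\wedge\Pro^1)$ is
the one induced by the comultiplication of $S^1$.

\begin{lemma}
\label{PBT}
Let $A$ and $B$ be pointed motivic spaces.
\begin{itemize}
\item[\rm(a)] Each element of $K_0(A\wedge\Pro^n_+)$ is uniquely of the form
$\sum_{k=0}^n a_k\times(\ell-1)^k$ with $a_k\in K_0(A)$.
\item[\rm(b)] The group $K_0(A\wedge B)$ maps isomorphically onto the kernel
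of the restriction $K_0(A\wedge B_+)\to K_0(A)$ to the base point of $B$.
\item[\rm(c)] The map $-\times t\colon K_0(A)\to K_0(A\wedge\Pro^1)$ is an
isomorphism.
\end{itemize}
\end{lemma}

\begin{proof}
The formula in (a) defines a morphism
$\K^{n+1}\to\mathbf R\underline{\mathrm{Hom}}(\Pro^n_+,\K)$ of group objects
in $\Hp(S)$. By (A) it is bijective on $[S^p\wedge X_+,-]$ for all $p\geq0$
and all smooth $X$, so it is an isomorphism. Part (b) is the exact sequence
of the split cofibration $A\to A\wedge B_+$, whose cofibre is $A\wedge B$.
Part (c) follows from (a) and (b).
\end{proof}

\subsection{Smash powers of $\BGL$}

For $n\geq0$ let $A(-n)$ be the spectrum
$(\ast,\dotsc,\ast,A,A\wedge\Pro^1,\dotsc)$ with $A$ in level $n$. Let
$u_n\colon\K(-n)\to\BGL$ be the map which is the identity in level $n$. By
Lemma~\ref{PBT}(c) a levelwise fibrant replacement of $\BGL$ is an
$\Omega_{\Pro^1}$-spectrum. Hence there is an isomorphism
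\begin{equation}
\label{Class}
K_0(A)\cong[A(-n),\BGL]=\BGL^{2n,n}(A),\qquad x\mapsto u_n\circ x(-n).
\end{equation}
We call $x$ the {\em class\/} of the corresponding morphism. The map
\[
c\colon(A\wedge\Pro^1)(-n-1)\to A(-n)
\]
which is the identity in levels above $n$ is a stable equivalence, and
composing with it changes the class $x$ into $x\times t$. Therefore
\[
s=\epsilon(-n-1)\circ c^{-1}\colon\K(-n)\to\K(-n-1)
\]
satisfies $u_{n+1}\circ s=u_n$.

The symmetric monoidal structure $(\wedge,\one)$ on $\SH(S)$ is the one
coming from symmetric spectra \cite{J}. With $L=S^0(-1)$ one has
$A(-n)=A\wedge L^{\wedge n}$, and $c$ is induced by the isomorphism
$\Pro^1\wedge L\cong\one$. In particular
$A(-m)\wedge B(-n)=(A\wedge B)(-m-n)$. The next lemma shows that the order of
the factors $L$ in these identifications does not matter.

\begin{lemma}
\label{Signs}
A morphism $A(-n)\to\BGL$ is unchanged by any permutation of the factors $L$
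of its source.
\end{lemma}

\begin{proof}
As $L$ is invertible, the twist of $L\wedge L$ is multiplication by a scalar
$\tau\in[\one,\one]$ with $\tau^2=1$. As $\Pro^1\wedge L\cong\one$, the twist
of $\Pro^1\wedge\Pro^1$ is multiplication by the same scalar. Scalars commute
with $c$, so it suffices to show that this last twist acts trivially on
$[(A\wedge\Pro^1\wedge\Pro^1)(-n-2),\BGL]$. Every class there has the form
$x\times t\times t$, and $\bar\mu$ is commutative.
\end{proof}

\begin{definition}
\label{DefD}
The desuspension of $\theta\in K_0(A\wedge\K)$ is the unique element
$D\theta\in K_0(A\wedge\K)$ such that
\[
D\theta\times t=(\id\wedge\epsilon)^*\theta .
\]
For $1\leq j\leq r$ let $D_j$ be this operator on
$K_p(\K^{\wedge r})=K_0(S^p\wedge\K^{\wedge r})$, where $A$ is the smash
product of $S^p$ and all factors $\K$ except the $j$-th.
\end{definition}

By (\ref{Class}) we have
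\[
[S^p\wedge\K(-n_1)\wedge\dots\wedge\K(-n_r),\BGL]=K_p(\K^{\wedge r}).
\]
Under this identification {\em composition with $s$ in the $j$-th factor is
$D_j$}. Indeed, by Lemma~\ref{Signs} we may move that factor to the end, and
then the assertion is the definition of $s$ and $D$. It follows that
$D_1,\dotsc,D_r$ commute.

Since $\K'$ is identified with $\K$ in $\Hp(S)$ through
$\phi=i'\circ i^{-1}$, all of this applies equally to morphisms with target
$\BGL'$.

\begin{proposition}
\label{Milnor}
For $r\geq1$ there is an exact sequence
\[
0\to\limone K_1(\K^{\wedge r})\to[\BGL^{\wedge r},\BGL']\to
\varprojlim K_0(\K^{\wedge r})\to0 ,
\]
where every map in both towers is $D_1\dotsm D_r$. A morphism $f$ is sent to
the sequence of classes of the morphisms $f\circ u_n^{\wedge r}$.
\end{proposition}

\begin{proof}
The spectrum $\BGL$ is the homotopy colimit of its truncations
$(\K,\dotsc,\K,\K\wedge\Pro^1,\dotsc)$. The $n$-th truncation agrees with
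$\K(-n)$ from level $n$ on, and under the resulting stable equivalences the
maps between truncations become $s$. The smash product preserves homotopy
colimits in each variable, and the diagonal is cofinal in $\mathbb N^r$. So
$\BGL^{\wedge r}$ is the homotopy colimit of the spectra
$\K(-n)^{\wedge r}$ along the maps $s^{\wedge r}$. Now apply (C).
\end{proof}

\section{Product, uniqueness, vanishing}

The $\limone$-term of Proposition~\ref{Milnor} is zero by
Proposition~\ref{Vanishing} below. Thus
\begin{itemize}
\item[$(\ast)$] {\em a morphism $f\colon\BGL^{\wedge r}\to\BGL'$ is
determined by the classes $f_n$ of the morphisms $f\circ u_n^{\wedge r}$, and
every sequence with $f_n=D_1\dotsm D_r f_{n+1}$ occurs.}
\end{itemize}
We first deduce the theorems from $(\ast)$. Sections~\ref{Comp}
and~\ref{Van} do not depend on them.

\subsection{The product on $\BGL$}

\begin{theorem}
\label{Monoid}
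Let $S=\Spec(\ZZ)$.
\begin{itemize}
\item[\rm(a)] Exactly one morphism $\mu\colon\BGL\wedge\BGL\to\BGL$ in
$\SH(S)$ makes the diagram
\[
\xymatrix@C=4em{
\K(-n)\wedge\K(-n)\ar[r]^-{\bar\mu(-2n)}\ar[d]_-{u_n\wedge u_n}&
\K(-2n)\ar[d]^-{u_{2n}}\\
\BGL\wedge\BGL\ar[r]^-{\mu}&\BGL}
\]
commute for all $n\geq0$.
\item[\rm(b)] If $e\colon\one\to\BGL$ is adjoint to $\bar e$, then
$(\BGL,\mu,e)$ is a commutative monoid in $\SH(S)$.
\item[\rm(c)] Under {\rm(\ref{Class})} the pairings induced by $\mu$ are the
Waldhausen products $\times$. In particular, for smooth $X$ and $m,n\geq0$
the pairing
\[
\BGL^{2m,m}(X_+)\times\BGL^{2n,n}(X_+)\to\BGL^{2(m+n),m+n}(X_+)
\]
is the tensor product on $K_0(X)$. This last property also characterizes
$\mu$.
\end{itemize}
\end{theorem}

\begin{proof}
The diagram says that $\mu\circ(u_n\wedge u_n)$ has class $\xi\times\xi$.
Since $(\id\wedge\epsilon)^*(\xi\times\xi)=\xi\times\xi\times t$, this class
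is fixed by $D_2$, and by symmetry also by $D_1$. So (a) follows from
$(\ast)$.

The morphism $\mu\circ(u_m\wedge u_n)$ arises from
$\mu\circ(u_{m+n}\wedge u_{m+n})$ by composing repeatedly with $s$ in the two
factors, so its class is $\xi\times\xi$ as well. Consequently, if
$f\colon A(-m)\to\BGL$ and $g\colon B(-n)\to\BGL$ have classes $x$ and $y$,
then
\begin{equation}
\label{Product}
\mu\circ(f\wedge g)\ \text{ has class }\ x\times y .
\end{equation}
This is the first assertion of (c).

By (\ref{Product}), both $\mu\circ(\mu\wedge\id)$ and
$\mu\circ(\id\wedge\mu)$ have all their classes equal to
$\xi\times\xi\times\xi$. The classes of $\mu\circ(e\wedge\id)$ are
$1\times\xi=\xi$, as are those of the identity. If $\tw$ is the twist, then
by Lemma~\ref{Signs} the classes of $\mu\circ\tw$ are
$\tw^*(\xi\times\xi)=\xi\times\xi$, as are those of $\mu$. So (b) follows
from $(\ast)$ for $r=3$, $1$ and $2$.

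Finally, suppose that $\mu'$ induces the tensor product on all smooth
schemes. Let $G_k\subset\ZZ\times\Gr$ be the smooth schemes of
Lemma~\ref{Torsion}. The class of $\mu'\circ(u_n\wedge u_n)$ restricts on
$G_k\times G_k$ to the $\mu'$-product of $\mathrm{pr}_1^*\xi$ and
$\mathrm{pr}_2^*\xi$. This is their tensor product, which is also the
restriction of $\xi\times\xi$. By Lemma~\ref{Torsion} the class equals
$\xi\times\xi$, and $\mu'=\mu$ by (a).
\end{proof}

\subsection{Independence of the choices}

\begin{theorem}
\label{Unique}
Let $S=\Spec(\ZZ)$. Exactly one morphism $\alpha\colon\BGL\to\BGL'$ in
$\SH(S)$ satisfies $\alpha\circ u_n=u'_n\circ\phi(-n)$ for all $n\geq0$. It
is an isomorphism of monoids.
\end{theorem}

\begin{proof}
The condition says that all classes of $\alpha$ equal $\xi$. As $D\xi=\xi$,
existence and uniqueness follow from $(\ast)$. Exchanging the two spectra
gives a morphism $\BGL'\to\BGL$, and by uniqueness both composites are
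identities. The case $n=0$ of the condition shows that $\alpha$ preserves the
unit. If $\mu'$ is the product of $\BGL'$, then $\alpha\circ\mu$ and
$\mu'\circ(\alpha\wedge\alpha)$ have all their classes equal to
$\xi\times\xi$, so they agree by $(\ast)$.
\end{proof}

\begin{remark}
For a Noetherian scheme $S'$ of finite Krull dimension the pull-back
$\SH(\ZZ)\to\SH(S')$ is symmetric monoidal. It therefore takes
$(\BGL,\mu,e)$ to a commutative monoid over $S'$, the distinguished one
of~\cite{PPR}.
\end{remark}

\subsection{Two computations}
\label{Comp}

\begin{lemma}
\label{Torsion}
Put $G_k=\{-k,\dotsc,k\}\times\Gr(k,2k)$. For $p=0,1$ the restriction map
$K_p(\K^{\wedge r})\to\prod_k K_p(G_k^r)$ is injective. The group
$K_1(\K^{\wedge r})$ is killed by $2$.
\end{lemma}

\begin{proof}
Let $F$ be the scheme of complete flags in $\mathcal O_S^{2k}$. Then $F^r$ is
an iterated projective bundle both over $\Gr(k,2k)^r$ and over $S$. So by (A)
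the group $K_q(G_k^r)$ embeds in a finite sum of copies of $K_q(\ZZ)$. For
$q=1,2$ it is therefore finite and killed by $2$. Since $(\ZZ\times\Gr)^r$ is
the union of the $G_k^r$, (C) gives
$K_p\bigl((\K^r)_+\bigr)=\varprojlim K_p(G_k^r)$ for $p=0,1$. This group
contains $K_p(\K^{\wedge r})$, by Lemma~\ref{PBT}(b) applied $r$ times.
\end{proof}

\begin{lemma}
\label{Key}
For every pointed motivic space $A$ and every $\theta\in K_0(A\wedge\K)$ the
element $D^3\theta-D^2\theta$ is divisible by $2$.
\end{lemma}

\begin{proof}
Regard $\theta$ as an operation: for $y\in K_0(Y)=[Y,\K]$ put
$\theta(y)=(\id\wedge y)^*\theta\in K_0(A\wedge Y)$. This is natural in the
pointed space $Y$, one has $\theta(\xi)=\theta$, and
Definition~\ref{DefD} gives
\begin{equation}
\label{Desusp}
\theta(y\times t)=(D\theta)(y)\times t .
\end{equation}
The map $\theta\colon K_0(Y\wedge\Pro^1)\to K_0(A\wedge Y\wedge\Pro^1)$ is
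additive, because both additions are induced by the comultiplication of
$S^1$. So by (\ref{Desusp}) and Lemma~\ref{PBT}(c) every desuspension is an
additive operation.

In $K_0(\Pro^1_+)$ we have $\ell=1+t$, the summands being pulled back from
$S^0$ and from the pointed space $\Pro^1$. By naturality and (\ref{Desusp}),
an additive $\varphi$ therefore satisfies
\[
\varphi(y\times\ell)=\varphi(y)\times1+(D\varphi)(y)\times t .
\]
Take $\varphi=D\theta$ and use this formula for $\varphi$ and for
$D\varphi$. On $\Pro^1\times\Pro^1$, with indices marking the factors, we
obtain
\begin{equation}
\label{First}
\varphi(\xi\times\ell_1\ell_2)=
\varphi\times1+D\varphi\times(t_1+t_2)+D^2\varphi\times t_1t_2 .
\end{equation}
On $\Pro^2$, Lemma~\ref{PBT}(a) provides $a_0,a_1,a_2\in K_0(A\wedge\K)$ with
\[
\varphi(\xi\times\ell)=a_0\times1+a_1\times(\ell-1)+a_2\times(\ell-1)^2 .
\]
Pull this back along the multiplication of binary linear forms,
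\[
\pi\colon\Pro^1\times\Pro^1\to\Pro^2,\qquad
([x_0:x_1],[y_0:y_1])\mapsto[x_0y_0:x_0y_1+x_1y_0:x_1y_1].
\]
As $\pi^*\ell=\ell_1\ell_2$ and $t_1^2=t_2^2=0$, we have
$\pi^*(\ell-1)=t_1+t_2+t_1t_2$ and $\pi^*(\ell-1)^2=2t_1t_2$. Hence
\begin{equation}
\label{Second}
\varphi(\xi\times\ell_1\ell_2)=
a_0\times1+a_1\times(t_1+t_2)+(a_1+2a_2)\times t_1t_2 .
\end{equation}
By Lemma~\ref{PBT}(a), applied twice, the coefficients in (\ref{First}) and
(\ref{Second}) agree. Thus
$D^3\theta-D^2\theta=D^2\varphi-D\varphi=2a_2$.
\end{proof}

\subsection{Vanishing of the obstruction groups}
\label{Van}

\begin{proposition}
\label{Vanishing}
For every $r\geq1$ the group $\limone K_1(\K^{\wedge r})$ of
Proposition~\ref{Milnor} is zero.
\end{proposition}

\begin{proof}
Lemma~\ref{Key} with $A=S^1\wedge\K^{\wedge(r-1)}$ and Lemma~\ref{Torsion}
give $D_j^3=D_j^2$ on $K_1(\K^{\wedge r})$ for each $j$. The $D_j$ commute,
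so $(D_1\dotsm D_r)^3=(D_1\dotsm D_r)^2$. Hence the tower is Mittag-Leffler.
\end{proof}

This establishes $(\ast)$ and completes the proofs of Theorems~\ref{Monoid}
and~\ref{Unique}.

\begin{remark}
\label{Origin}
The arithmetic behind Lemma~\ref{Key} is classical. The operator $D$
multiplies the Adams operation $\psi^k$ by $k$, and the relation
$D^2\varphi-D\varphi=2a_2$ becomes $k^2-k=2\binom k2$. In topology it is dual
to a relation in the Pontryagin ring $K_0(\mathbb C\Pro^\infty)$, the ring of
integer-valued polynomials (compare \cite{AHS}). In Riou's description of
additive operations by power series, $D$ becomes $(1+U)\,d/dU$, and the
relation can be read off from that formula. His treatment of the case $r=1$
\cite[\S5]{R} is the closest precursor of our argument. Desuspension, and the
evaluation of operations on products of projective spaces, are also central
to \cite{MeV}. The point of the proof above is that the relation can be
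obtained without any classification of operations, and with an arbitrary
parameter space $A$. The parameter is what handles all smash powers at once.
\end{remark}

\begin{thebibliography}{MMMM}

\bibitem[AC]{AC}
\emph{J.~F.~Adams, F.~W.~Clarke.}
Stable operations on complex $K$-theory.
Illinois J.~Math. 21 (1977), 826--829.

\bibitem[AHS]{AHS}
\emph{J.~F.~Adams, A.~S.~Harris, R.~M.~Switzer.}
Hopf algebras of cooperations for real and complex $K$-theory.
Proc.~London Math.~Soc.~(3) 23 (1971), 385--408.

\bibitem[Ho]{Ho}
\emph{M.~Hovey.}
Model categories. Mathematical Surveys and Monographs 63.
American Mathematical Society (1999).

\bibitem[J]{J}
\emph{J.~F.~Jardine.}
Motivic symmetric spectra. Doc.~Math. 5 (2000), 445--553.

\bibitem[MeV]{MeV}
\emph{A.~Merkurjev, A.~Vishik.}
Operations in connective $K$-theory. {\tt arXiv:2006.12193}.

\bibitem[Mi]{Mi}
\emph{J.~Milnor.}
Introduction to algebraic $K$-theory.
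Ann.~of Math.~Studies 72. Princeton University Press (1971).

\bibitem[MV]{MV}
\emph{F.~Morel, V.~Voevodsky.}
$\mathbf A^1$-homotopy theory of schemes.
Publ.~Math.~IH\'ES 90 (1999), 45--143.

\bibitem[NS{\O}]{NSO}
\emph{N.~Naumann, M.~Spitzweck, P.~A.~{\O}stv{\ae}r.}
Motivic Landweber exactness. Doc.~Math. 14 (2009), 551--593.
{\tt arXiv:0806.0274}.

\bibitem[PPR]{PPR}
\emph{I.~Panin, K.~Pimenov, O.~R\"ondigs.}
On Voevodsky's algebraic $K$-theory spectrum $\mathrm{BGL}$.
{\tt arXiv:0709.3905}. Numbering refers to the version dated
October~27, 2008.

\bibitem[PW]{PW}
\emph{I.~Panin, C.~Walter.}
On the motivic commutative ring spectrum $\mathbf{BO}$.
{\tt arXiv:1011.0650}.

\bibitem[Q]{Q}
\emph{D.~Quillen.}
Higher algebraic $K$-theory: I.
Lecture Notes in Math. 341 (1973), 85--147.

\bibitem[R]{R}
\emph{J.~Riou.}
Algebraic $K$-theory, $\mathbf A^1$-homotopy and Riemann--Roch theorems.
J.~Topol. 3 (2010), 229--264. {\tt arXiv:0907.2710}.

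\bibitem[V]{V}
\emph{V.~Voevodsky.}
$\mathbf A^1$-homotopy theory.
Doc.~Math., Extra Volume ICM 1998 (I), 579--604.

\bibitem[W]{W}
\emph{F.~Waldhausen.}
Algebraic $K$-theory of spaces.
Lecture Notes in Math. 1126 (1985), 318--419.

\bibitem[We]{We}
\emph{C.~Weibel.}
An introduction to homological algebra.
Cambridge University Press (1994).

\end{thebibliography}
\end{document}
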